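\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\MAX}{{\rm MAX}(u)}
\newcommand{\vv}{{\rm v}}
\newcommand{\bt}{{\bf t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title[A four-vertex theorem for ring-shaped domains]
{A four-vertex theorem for the Serrin problem\\ in ring-shaped domains}
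\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\Delta u=-2$ with zero boundary values in a ring-shaped planar domain, and suppose that $u$ has infinitely many maximum points. Agostiniani, Borghini and Mazzieri proved that the domain is a circular annulus if the wall shear stress $|\na u|$ is constant on one boundary component. We show that much less than constancy is needed. On each boundary component, the shear stress has at least as many local extrema as the curve of maximum points has vertices, hence at least four unless the domain is an annulus. If the outer component is convex, symmetry also follows when the shear stress takes a single value infinitely often there. We then prove Lipschitz stability estimates whose constants do not depend on the regularity of the boundary. The main tool is a two-sided comparison with the radial solutions. The same functions give the symmetry theorem for the $p$-Laplacian with locally constant Neumann data, for all $1<p<\infty$ and with no regularity assumption on the maximum set.
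\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Om\subset\R^2$ be a bounded domain with smooth boundary, and let $u$ be the solution of
\begin{equation}\label{eq:pb}
\Delta u=-2\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om .
\end{equation}
Serrin~\cite{Ser} proved that $|\na u|$ is constant on $\pa\Om$ only if $\Om$ is a disc; see also Weinberger~\cite{Wei}. One may think of $u$ as the velocity profile of a viscous flow along a straight pipe. Accordingly, we call the components of $\pa\Om$ \emph{walls}, and the restriction of $|\na u|$ to a wall its \emph{shear stress}. We write
\[
M=\max_{\overline\Om}u,\qquad \MAX=\{u=M\}.
\]

Our subject is the case of \emph{ring-shaped} domains, which have an inner wall $\Gamma_i$, an outer wall $\Gamma_o$, and no others. The radial examples are the translates of
\begin{equation}\label{eq:model}
u_R(x)=M-\frac{|x|^2-R^2}{2}+R^2\log\frac{|x|}{R},\qquad \Om=\{u_R>0\},\qquad M,R>0 .
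\end{equation}
We call them \emph{model solutions}. The maximum of $u_R$ is attained on the circle of radius $R$, the \emph{core radius}. Constant shear stress on each wall does not characterise these solutions. Counterexamples were found by Agostiniani, Borghini and Mazzieri~\cite{ABM}, following Kamburov and Sciaraffia~\cite{KS}, and the structure of all such domains was recently described by Cerezo, Fern\'andez and Mira~\cite{CFM}. Symmetry is restored by a condition on the maximum set.

\begin{theorem}[{\cite[Theorem B]{ABM}}]\label{thm:ABM}
Let $u$ solve~\eqref{eq:pb} in a ring-shaped domain, with $\MAX$ infinite. If the shear stress is constant on one of the walls, then $(\Om,u)$ is a model solution.
\end{theorem}

For the outer wall, the proof in~\cite{ABM} rests on the moving plane theorems of Reichel~\cite{Rei} and Sirakov~\cite{Sir}. For the inner wall it rests on a gradient estimate and a Pohozaev identity. The result has since been extended to higher dimensions~\cite{ABBM}, and the method has been applied to other boundary data~\cite{Bor}, to the sphere~\cite{EM} and to the $p$-Laplacian~\cite{AB}. As far as we know, every extension of Theorem~\ref{thm:ABM} keeps the assumption that the shear stress is exactly constant on an entire wall. We weaken this assumption in three ways.

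\subsection{A four-vertex theorem}

If $\Om$ is ring-shaped and $\MAX$ is infinite, then $\MAX$ contains a unique analytic Jordan curve $\Sigma$ (see~\cite{ABM} or Lemma~\ref{le:core}). This \emph{core curve} divides $\Om$ into an inner region $\Om_i$ and an outer region $\Om_o$. We compare the oscillation of its curvature $\kappa$ with that of the shear stress.

\begin{definition}
Let $f$ be a nonconstant continuous function on a Jordan curve. We denote by $\vv(f)$ the least even number of consecutive arcs into which the curve can be cut so that $f$ is alternately nondecreasing and nonincreasing on them. We set $\vv(f)=\infty$ if there is no such subdivision, and $\vv(f)=0$ for constant $f$.
\end{definition}

If $f$ has finitely many local extrema, then $\vv(f)$ is their number. In particular $\vv(\kappa)$ counts the vertices of $\Sigma$. The following is our main result.

\begin{thmx}\label{thm:A}
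Let $u$ solve~\eqref{eq:pb} in a ring-shaped domain, with $\MAX$ infinite. Then each wall $\Gamma$ satisfies
\begin{equation}\label{eq:main}
\vv\big(|\na u|_{|\Gamma}\big)\ \ge\ \vv(\kappa).
\end{equation}
In particular, if one of the walls consists of two arcs on each of which the shear stress is monotone, then $(\Om,u)$ is a model solution.
\end{thmx}

Theorem~\ref{thm:ABM} is the case in which the left-hand side of~\eqref{eq:main} is zero. Nothing is assumed about the shape of the walls or the size of the variation of the shear stress. The statement is sharp: equality holds for thin rings around any analytic Jordan curve whose curvature is a Morse function (Proposition~\ref{pro:sharp}). An ellipse gives a nonradial solution with exactly four extrema on each wall.

\subsection{Local and approximate Neumann data}

On the outer wall, information on an arbitrarily short arc can already be enough.

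\begin{thmx}\label{thm:B}
Let $u$ solve~\eqref{eq:pb} in a ring-shaped domain, with $\MAX$ infinite. Assume that
\begin{equation}\label{eq:low}
|\na u|^2<4M\quad\text{on }\Gamma_o ,
\end{equation}
which is always true if $\Gamma_o$ is convex, or if $|\na u|^2>4M$ on $\Gamma_i$. Then $\Gamma_o$ is real analytic and $u$ extends analytically across it. If moreover the shear stress takes the same value at infinitely many points of $\Gamma_o$, then $(\Om,u)$ is a model solution.
\end{thmx}

Constant shear stress on $\Gamma_o$ implies~\eqref{eq:low} by~\cite[Proposition 5.2]{ABM}, so Theorem~\ref{thm:B} also contains the outer case of Theorem~\ref{thm:ABM}. The passage from an arc to a whole analytic boundary is familiar from the work of Fragal\`a and Gazzola~\cite{FG}. Here the analyticity of the wall is a conclusion.

Next we allow both hypotheses of Theorem~\ref{thm:ABM} to hold only approximately. We rescale so that $M=1/2$. Every $c>1$ with $c\ne\sqrt2$ is then the shear stress of exactly one model wall, whose radius we call $r(c)$. This wall is outer if $c<\sqrt2$ and inner if $c>\sqrt2$. Given a wall $\Gamma$, let $m(\Gamma)$ be the largest $m\le M$ such that the component of $\{u<m\}\subset\overline\Om$ containing $\Gamma$ is free of critical points.

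\begin{thmx}\label{thm:C}
Let $u$ solve~\eqref{eq:pb} with $M=1/2$, and let $c>1$, $c\neq\sqrt2$.
\begin{itemize}
\item[(i)] Let $\Om$ have any topology, let $\Gamma$ be a wall, and let $|\na u|\le L$ on $\pa\Om$. There are $\delta_0,C>0$, depending only on $c$ and $L$, such that if
\[
\delta:=\max_\Gamma\big||\na u|-c\big|+M-m(\Gamma)\le\delta_0 ,
\]
then $\Gamma$ lies within distance $C\delta$ of a circle of radius $r(c)$.
\item[(ii)] Let $\Om$ be ring-shaped, $\MAX$ infinite and $c>\sqrt2$. There are $\delta_0,C>0$, depending only on $c$, such that if $\delta:=\max_{\Gamma_i}\big||\na u|-c\big|\le\delta_0$, then $\Gamma_i$, $\Sigma$ and $\Gamma_o$ lie within distance $C\delta$ of the three corresponding concentric circles of a model solution.
\end{itemize}
\end{thmx}

The linear rate in (i) is optimal (Remark~\ref{rem:rate}). The constants involve no curvature bound and no sphere condition. For the stability of the disc in the classical Serrin problem, see~\cite{GO,MP}.

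\subsection{A two-sided comparison principle}

For $k\in\R$ and $q\ge0$ put
\begin{equation}\label{eq:omega2}
\omega_k(q)=\int_0^q\frac t2\Big(1+\frac{kt}{\sqrt{4+k^2t^2}}\Big)\,dt .
\end{equation}
The model solution satisfies $u_R+\omega_k(|\na u_R|)=M$, with $k=1/R$ in its outer region and $k=-1/R$ in its inner region. For fixed $q>0$, the number $\omega_k(q)$ increases from $0$ to $q^2/2$ as $k$ runs through $\R$. This lets us attach a model to each point.

\begin{definition}[Expected core curvature]
Let $x\in\overline\Om$. If $|\na u(x)|^2>2(M-u(x))$, we let $K(x)$ be the unique $k\in\R$ with $u(x)+\omega_k(|\na u(x)|)=M$. Otherwise we set $K(x)=+\infty$.
\end{definition}

On a wall, $K$ is a nonincreasing function of the shear stress. Where the shear stress is largest, $1/|K|$ is the expected core radius of~\cite{ABM}, up to the scaling used there.

\begin{thmx}\label{thm:D}
Let $u$ solve~\eqref{eq:pb} in a ring-shaped domain, with $\MAX$ infinite. Let $(N,\Gamma)$ be either $(\Om_i,\Gamma_i)$ or $(\Om_o,\Gamma_o)$, and sign the curvature of $\Sigma$ by $\kappa=\Delta d$, where $d$ is the distance from $\Sigma$ in $\overline N$. Then
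\[
\min_\Gamma K\le K\le\max_\Gamma K\quad\text{in }N,\qquad\qquad
\min_\Gamma K\le \kappa\le\max_\Gamma K\quad\text{on }\Sigma .
\]
If $\kappa$ equals one of these bounds at a single point, then $(\Om,u)$ is a model solution.
\end{thmx}

The lower bounds restate~\cite[Theorem 3.1 and Proposition 4.2]{ABM}. The upper bounds and the one-point rigidity are the new part. They require control of the critical points of $u$ off $\Sigma$, where the minimum principle fails. This is also the main difficulty in Theorem~\ref{thm:A}.

The functions $\omega_k$ have analogues for the $p$-Laplacian, and these yield our last result.

\begin{thmx}\label{thm:E}
Let $1<p<\infty$ and let $u$ be the weak solution of $\Delta_pu=-2$ in a ring-shaped domain $\Om$, with $u=0$ on $\pa\Om$. Suppose that $\MAX$ separates the walls in $\overline\Om$. If $|\na u|$ is constant on a wall $\Gamma$, then the component of $\Om\setminus\MAX$ adjacent to $\Gamma$ is a circular annulus, on which $u$ is radial. If $|\na u|$ is constant on each wall, then $\Om$ is a circular annulus and $u$ is radial.
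\end{thmx}

Agostiniani and Bernardini~\cite[Theorem 1.4]{AB} obtained the last assertion under four further assumptions: $p<2$, the set $\MAX$ is a smooth curve, there are no other critical points, and $u$ has a prescribed asymptotic expansion at $\MAX$. Their introduction also discusses related results obtained by moving planes and by symmetrisation.

\subsection{Comments and further directions}

The idea of selecting a model by its shear stress, and of reading off the curvature of $\Sigma$ from a third order expansion, comes from~\cite{ABM}. The functions $u+\omega_k(|\na u|)$ are $P$-functions in the sense of Payne and Philippin. The cases $k=0$ and $k=\infty$ are the classical functions of Payne and Weinberger, and it is classical that in two dimensions such functions can obey minimum principles as well~\cite{Spe}. Our index count is in the spirit of Alessandrini and Magnanini~\cite{AM}. The map behind Theorem~\ref{thm:B} is the Schwarz reflection in $\Sigma$, see~\cite{Dav}. Bounding the curvature of the boundary by a $P$-function, as we do for Theorem~\ref{thm:E}, is a device found in~\cite{FGK,ABM}.

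All our results are planar. We do not know whether Theorem~\ref{thm:A} holds for $p\ne2$. For such $p$ we also do not know whether symmetry on one side of $\MAX$ propagates to the other.

\subsection{Plan of the paper}

Section~\ref{sec:P} introduces the $P$-functions. Section~\ref{sec:D} analyses the critical points and proves Theorem~\ref{thm:D}. Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:E} are proved in Sections~\ref{sec:A}--\ref{sec:E}, in this order. The Appendix contains the local computations at $\Sigma$.

\section{Gradient estimates and the core curve}\label{sec:P}

\subsection{The $P$-functions}\label{sub:P}

In this subsection $1<p<\infty$, and $u$ solves $\Delta_pu=-2$ in $\Om$ with $u=0$ on $\pa\Om$. It is standard that $u\in C^1(\overline\Om)$, that $\na u\ne0$ on $\pa\Om$, and that $u$ is smooth in $\overline\Om\cap\{\na u\ne0\}$; see~\cite{Lie,Tol}. We identify $\R^2$ with $\C$ and write
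\[
q=|\na u|,\qquad \nu=-\na u/q,\qquad T=i\nu .
\]
Subscripts $\nu$ and $T$ denote directional derivatives. For $k\in\R$ we define functions of $q\ge0$ by
\[
A=q^{p-1},\qquad 2\sinh s=kA,\qquad \lambda_k=ke^{-s},\qquad
\omega_k'=\frac{(p-1)A}{1+e^{-2s}},\quad \omega_k(0)=0 .
\]
For $p=2$ this is~\eqref{eq:omega2}. For $q>0$, the number $\omega_k(q)$ is strictly increasing in $k$. It tends to $0$ as $k\to-\infty$ and to $\omega_\infty(q):=\frac{p-1}pq^p$ as $k\to+\infty$. Since $\lambda_kA=1-e^{-2s}$ and $d\lambda_k/dA=-\lambda_k^2/(1+e^{-2s})$, we have
\begin{equation}\label{eq:ids}
\frac{(p-1)A}{\omega_k'}=2-\lambda_kA,\qquad q\lambda_k'=-\lambda_k^2\,\omega_k' .
\end{equation}

These functions describe the following nonnegative profiles $w_k$. For $k\neq0$ put $R=1/|k|$, with $R=0$ if $k=\infty$. Let $w_k$ be the radial function that vanishes on $\{|x|\le R\}$ if $k>0$, vanishes on $\{|x|\ge R\}$ if $k<0$, and elsewhere satisfies $|\na w_k|^{p-1}=\big||x|-R^2/|x|\big|$. Let $w_0$ be the function of $x_1$ that vanishes for $x_1\le0$ and elsewhere satisfies $|\na w_0|^{p-1}=2x_1$. The profiles are $C^1$, away from the origin when $k<0$, and
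\begin{equation}\label{eq:profiles}
\Delta_pw_k=2\chi_{\{w_k>0\}},\qquad w_k=\omega_k(|\na w_k|).
\end{equation}
For finite $k\ne0$ this is checked by writing $|x|=Re^s$. The same substitution shows that $w_k$ has slope $q>0$ on the circle of radius $1/|\lambda_k(q)|$. For $-\infty<k\le\infty$ we set
\[
P_k=u+\omega_k(|\na u|).
\]

\begin{proposition}\label{pro:pde}
Let $k\in\R$ and $P=P_k$. In $\{q>0\}$ the curvature of the level curves of $u$ is
\begin{equation}\label{eq:curv}
\dv\nu=\lambda_k-\frac{(p-1)P_\nu}{q\,\omega_k'},
\end{equation}
and
\begin{equation}\label{eq:pde}
\dv\bigg(\frac{(p-1)P_\nu\,\nu+P_T\,T}{q\,\omega_k'}\bigg)+\frac{2\lambda_k}{q^p}\,P_\nu=0 .
\end{equation}
In particular, $P$ obeys the strong maximum and minimum principles in $\{q>0\}$.
\end{proposition}

\begin{proof}
Differentiating $P$ gives $q_\nu=(P_\nu+q)/\omega_k'$ and $q_T=P_T/\omega_k'$. The equation $\dv(A\nu)=2$ reads $\dv\nu=2/A-(p-1)q_\nu/q$. With the first identity in~\eqref{eq:ids}, this is~\eqref{eq:curv}.

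Write locally $\nu=e^{i\theta}$. Then $\theta_T=\dv\nu$, and $\theta_\nu=q_T/q$ because $q\nu$ is a gradient. The rotated gradient $\theta_T\nu-\theta_\nu T$ is divergence free. By~\eqref{eq:curv}, the first term of~\eqref{eq:pde} therefore equals
\[
\dv(\lambda_k\nu)=\lambda_k'q_\nu+\lambda_k\dv\nu
=-\lambda_k^2\Big(\frac{P_\nu}q+1\Big)+\lambda_k^2-\frac{(p-1)\lambda_kP_\nu}{q\,\omega_k'}
=-\frac{2\lambda_k}{qA}\,P_\nu ,
\]
where we used both identities in~\eqref{eq:ids}.
\end{proof}

\begin{corollary}\label{cor:max}
Let $N$ be either $\Om$ or a component of $\Om\setminus\MAX$. Let $k\in\R$ and $b\ge M$. Then every component of $\{P_k>b\}\cap\overline N$ meets $\pa\Om$. In particular, if $P_k\le b$ on $\pa\Om\cap\overline N$, then $P_k\le b$ in $N$.
\end{corollary}

\begin{proof}
At a critical point of $u$ we have $P_k=u\le M$, so $q>0$ on such a component. If it missed $\pa\Om$, it would be an open subset of $N$ with $P_k=b$ on its boundary. This contradicts the strong maximum principle.
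\end{proof}

\subsection{The core curve}

From here until Section~\ref{sec:E} we take $p=2$. Since $u+|x|^2/2$ is harmonic, its gradient
\[
\sigma(x)=x+\na u(x)
\]
has the form $\sigma=\overline S$ with $S$ holomorphic in $\Om$. The function $P_\infty=u+q^2/2$ satisfies
\begin{equation}\label{eq:Pinf}
\na P_\infty=D\sigma(\na u)=\overline{S'\,\na u},\qquad \Delta P_\infty=|\na^2u|^2-2\ge0 .
\end{equation}
The next lemma is contained in~\cite[Section 4]{ABM}. We include a short proof.

\begin{lemma}\label{le:core}
Let $\Om$ be ring-shaped and $\MAX$ infinite. Then the critical set of $u$ consists of finitely many points and of one analytic Jordan curve $\Sigma\subset\MAX$, which separates the walls. If $\Sigma$ is a circle, then $(\Om,u)$ is a model solution.
\end{lemma}

\begin{proof}
At a non-isolated critical point we may assume $u_{x_2x_2}\ne0$. Nearby, $\{u_{x_2}=0\}$ is a regular analytic arc. The zeros of $u_{x_1}$ accumulate on this arc, so $u_{x_1}$ vanishes on all of it. Hence the non-isolated critical points form finitely many disjoint analytic Jordan curves, and the other critical points are finite in number. By the divergence theorem, no subdomain of $\Om$ is bounded by such curves alone. So there is at most one curve, and it separates the walls. It exists and lies in $\MAX$, because $\MAX$ has an accumulation point.

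If $\Sigma=\{|x|=R\}$, then $u$ and $u_R$ have the same Cauchy data on $\Sigma$. They agree near $\Sigma$, hence in $\Om\setminus\{0\}$ by analyticity, and so $\Om=\{u_R>0\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:D}: critical points and curvature bounds}\label{sec:D}

In this section and the next, $u$, $N$, $\Gamma$, $d$ and $\kappa$ are as in Theorem~\ref{thm:D}. Sublevel and superlevel sets are taken in $\overline N$. By Lemma~\ref{le:exp}, along the normal segments issuing from $\Sigma$ we have
\begin{equation}\label{eq:exp}
P_k-M=\tfrac23(k-\kappa)\,d^3+O(d^4)\quad(k\in\R),\qquad P_\infty-M=d^2+O(d^3).
\end{equation}

\begin{lemma}\label{le:path}
If $x\in\Sigma$ and $\kappa(x)<k<\infty$, there is a path in $\overline N$ from $x$ to $\Gamma$ on which $P_k>M$, except at its initial point.
\end{lemma}

\begin{proof}
By~\eqref{eq:exp}, a short open normal segment at $x$ lies in $\{P_k>M\}$. The component containing it is path connected, and it meets $\Gamma$ by Corollary~\ref{cor:max}.
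\end{proof}

This argument does not apply to $\{P_k<M\}$, since $P_k$ may have a local minimum at a critical point of $u$. The next lemma shows that such points force extra minima of the shear stress. Suppose that $\Gamma$ is cut into $2n\geq2$ arcs on which $q$ is alternately nondecreasing and nonincreasing. We call \emph{valleys} the $n$ cut points at which a nonincreasing arc is followed by a nondecreasing one. Every component of a set $\Gamma\cap\{q<c\}$ contains a valley.

\begin{lemma}\label{le:crit}
\leavevmode
\begin{itemize}
\item[(a)] If $P_\infty>M$ on $\Gamma$, then $u$ has no critical points in $N$.
\item[(b)] Let $\Gamma$ be cut as above, and let $E$ be a nonempty finite union of paths given by Lemma~\ref{le:path}. Then there are disjoint, connected, relatively open sets $V_1,\dots,V_h\subset\overline N\setminus(\Sigma\cup E)$, with $h\ge0$, whose union contains all critical points of $u$ in $N$ and at least $h$ valleys.
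\end{itemize}
\end{lemma}

\begin{proof}
Write $P=P_\infty$. In case (a), let $E$ be any one path given by Lemma~\ref{le:path}.

\emph{Step 1: the sets $V_j$.} Fix $d_0>0$ so small that $\{0<d\le d_0\}$ is a collar of $\Sigma$ in $N$ on which $P>M$ and $\pa_du<0$. Since $P\ge P_k$ for every $k$, we have $P>M$ on the compact set
\[
E'=\{d=d_0\}\cup\big(E\cap\{d\ge d_0\}\big).
\]
By Sard's theorem we can choose $a\in(M,\min_{E'}P)$ that is a regular value of $P$ and of $P_{|\Gamma}$. In case (a) we also require $a<\min_\Gamma P$. Every critical point of $u$ lies in $\{P<a\}$. Let $V_1,\dots,V_h$ be the components of $\{P<a\}$ that contain a critical point lying in $N$. Each of them meets $\{d>d_0\}$ and misses $E'$. So it lies in $\{d>d_0\}$ and misses $\Sigma\cup E$.

Let $V$ be one of these sets. A Jordan curve in $V\cap N$ misses $E$, so it does not separate $\Sigma$ from $\Gamma$, and it bounds a disc in $N$. As $P$ is subharmonic, that disc lies in $V$. Thus $\overline V$ is a closed disc with piecewise smooth boundary $\pa V$. This boundary consists of \emph{level arcs}, contained in $\{P=a\}$, and possibly of \emph{wall arcs}, contained in $\Gamma$. They meet at corners with exterior angles in $(0,\pi)$. No corner is a cut point, because $P_{|\Gamma}=q^2/2$ is stationary at the cut points. Note that $\na u\ne0$ on $\pa V$.

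Let $\deg$ denote the winding number along the positively oriented curve $\pa V$. Let $n_V$ be the number of valleys in $V$, with $n_V=0$ in case (a). We claim that
\begin{equation}\label{eq:index}
\deg\na u\le n_V-1 .
\end{equation}

\emph{Step 2: a perturbation of $\na P$.} The field $\na P$ may vanish on the wall arcs. We replace it by
\[
X=\overline{(S'+\ep\eta)\,\na u}=\na P+\ep Z,\qquad Z=\overline{\eta\,\na u},
\]
with $\eta$ holomorphic near $\overline N$. In case (a) there are no wall arcs and we take $\eta=0$. In case (b) we choose $\eta$ so that, on $\Gamma$:
\begin{itemize}
\item the tangential component of $Z$ is positive inside the nondecreasing arcs, is negative inside the nonincreasing arcs, and has simple zeros at the cut points;
\item the normal component of $Z$ does not vanish.
\end{itemize}
There is clearly a smooth $\eta_0:\Gamma\to\C$ with these properties. They persist for any $\eta$ that is close to $\eta_0$ in $C^1(\Gamma)$ and equal to it at the cut points. Place the origin in the hole of $\Om$. Laurent polynomials are dense in $C(\Gamma)$ by Walsh's theorem~\cite[Chapter II]{Wal}. They are then dense in $C^1(\Gamma)$: approximate $d\eta_0/dz$, observe that the coefficient of $1/z$ tends to zero, and integrate. Adding a small interpolation polynomial gives the required $\eta$.

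For every small $\ep>0$, the field $X$ has no zero on the wall arcs. Its tangential component there has the same sign as that of $Z$.

\emph{Step 3: proof of~\eqref{eq:index}.} Let $\bt$ be the unit tangent of $\pa V$. At each corner let it turn continuously through the exterior angle, so that $\deg\bt=1$. We compute $\deg(X/\bt)$ by counting the crossings of the ray $i[0,\infty)$.

On a level arc, $\na P$ is a nonzero outward normal, so $\na P/\bt$ is a positive multiple of $-i$. At a corner, $\na P/\bt$ stays at an angle less than $\pi$ from $-i$. For small $\ep$, therefore, $X/\bt$ avoids the ray on the level arcs and at the corners. On a wall arc, the real part of $X/\bt$ vanishes only at the cut points. It passes from negative to positive at the valleys, and from positive to negative at the other cut points. Clockwise crossings thus occur only at valleys, and $\deg X\ge1-n_V$.

On the other hand, the argument principle gives $\deg(S'+\ep\eta)\ge0$. Hence $\deg X\le-\deg\na u$, and~\eqref{eq:index} follows.

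\emph{Step 4: conclusion.} The field $\na u$ is transversal to the Jordan curves $\Gamma$ and $\{d=d_0\}$, so it winds once along each. The indices of the critical points in $N$ therefore add up to zero. Summing~\eqref{eq:index} over $V_1,\dots,V_h$, we get $h\le\sum_jn_{V_j}$. This is (b), and in case (a) it gives $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $k_-=\min_\Gamma K$ and $k_+=\max_\Gamma K$. For real $k$, we have $P_k(x)>M$ if and only if $k>K(x)$. Lemma~\ref{le:path} thus shows that $k_-$ is finite. We have $P_{k_-}\le M$ on $\Gamma$, hence in $N$ by Corollary~\ref{cor:max}. This means that $K\ge k_-$ in $N$, and~\eqref{eq:exp} gives $\kappa\ge k_-$.

For the upper bounds we may assume $k_+<\infty$. Then $P_\infty>M$ on $\Gamma$, so $q>0$ in $N$ by Lemma~\ref{le:crit}(a). Since $P_{k_+}\ge M$ on $\Gamma\cup\Sigma$, the minimum principle gives $P_{k_+}\ge M$ in $N$. Hence $K\le k_+$ in $N$, and $\kappa\le k_+$ by~\eqref{eq:exp}.

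Finally, suppose that $\kappa=k\in\{k_-,k_+\}$ at some point. Then $P_k-M$ does not change sign in $N$, so $\kappa\equiv k$ by Lemma~\ref{le:hopf}. Thus $\Sigma$ is a circle and Lemma~\ref{le:core} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}: counting vertices}\label{sec:A}

We use the four-vertex theorem in Kneser's form~\cite{DGPV}: the curvature of a smooth Jordan curve other than a circle has at least two local maxima and two local minima. Together with Lemma~\ref{le:core}, it shows that the last assertion of Theorem~\ref{thm:A} follows from~\eqref{eq:main}.

\begin{proof}[Proof of~\eqref{eq:main}]
We may assume that $\kappa$ is not constant. Being analytic, it has finitely many local extrema. Call them $a_1,b_1,\dots,a_\ell,b_\ell$ in cyclic order, where the $a_j$ are the minima, $\ell\ge2$, and indices are taken modulo $\ell$. Let $\Gamma$ be cut into $2n$ arcs on which $q$ is alternately nondecreasing and nonincreasing. We shall prove that $n\ge\ell$. This also excludes constant shear stress, for which one could take $n=1$.

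Choose $\ep>0$ so small that, for every $j$,
\[
k_j:=\kappa(b_j)-\ep>\max\{\kappa(a_j),\kappa(a_{j+1})\}+\ep .
\]
Let $\gamma_j$ be a path from $a_j$ to $\Gamma$ given by Lemma~\ref{le:path} with $k=\kappa(a_j)+\ep$. Apply Lemma~\ref{le:crit}(b) with $E=\bigcup_j\gamma_j$, and set
\[
\mathcal V=V_1\cup\dots\cup V_h,\qquad O_j=\{P_{k_j}<M\}\cup\mathcal V .
\]
The set $O_j$ is relatively open in $\overline N$. Since $P_k$ is nondecreasing in $k$, it misses $\Sigma\cup\gamma_j\cup\gamma_{j+1}$. By~\eqref{eq:exp} it contains a short open normal segment at $b_j$. Let $H_j$ be the component of $O_j$ containing this segment.

\emph{The sets $H_j$ are pairwise disjoint.} Suppose that $H_i$ meets $H_j$, with $i\ne j$ and, say, $k_i\ge k_j$. Then $O_i\subset O_j$, so $H_i\subset H_j$. Hence there is a simple arc $\beta$ from $b_i$ to $b_j$ whose interior lies in $H_j\cap N$. It divides the ring $N$ into two parts, and one of the two arcs of $\Sigma\setminus\{b_i,b_j\}$ borders only the part that is not adjacent to $\Gamma$. That arc contains $a_j$ or $a_{j+1}$. So $\gamma_j$ or $\gamma_{j+1}$ meets the interior of $\beta$, which is impossible.

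\emph{If $H_j$ misses $\mathcal V$, it contains a valley.} In this case $H_j$ is a component of $\{P_{k_j}<M\}$ on which $q>0$. By the strong minimum principle it meets $\Gamma$. It then contains a component of $\Gamma\cap\{\omega_{k_j}(q)<M\}$, and hence a valley.

At most $n-h$ valleys lie outside $\mathcal V$, so at most $n-h$ of the sets $H_j$ miss $\mathcal V$. Each of the others contains one of the connected sets $V_1,\dots,V_h$, so there are at most $h$ of them. Therefore $\ell\le n$.
\end{proof}

\begin{proposition}\label{pro:sharp}
Let $\Sigma$ be an analytic Jordan curve whose curvature has only nondegenerate critical points. Then $\Sigma$ is the core curve of a solution for which~\eqref{eq:main} is an equality on both walls.
\end{proposition}

\begin{proof}
The Cauchy--Kovalevskaya theorem gives a solution of $\Delta w=2$ near $\Sigma$ with $w=|\na w|=0$ on $\Sigma$. By Lemma~\ref{le:exp}, on either side of $\Sigma$ we can use $\rho=\sqrt w$ in place of $d$ as an analytic coordinate, and
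\begin{equation}\label{eq:thin}
|\na w|^2=4\rho^2-\tfrac83\kappa\rho^3+\rho^4f
\end{equation}
with $f$ analytic up to $\Sigma$. For small $\ep$, the function $u=\ep^2-w$ solves~\eqref{eq:pb} in the ring $\{w<\ep^2\}$, and $\MAX=\Sigma$. Parametrise each wall by $\Sigma$. Then $(|\na u|^2-4\ep^2)/\ep^3\to-\frac83\kappa$ in $C^2(\Sigma)$ as $\ep\to0$. So for small $\ep$ the shear stress has as many local extrema as $\kappa$.
\end{proof}

\begin{remark}
If $\Sigma$ is not convex, \eqref{eq:thin} shows that these thin rings violate~\eqref{eq:low}. The inequality~\eqref{eq:low}, whose general validity is asked about in~\cite[Section 1.4]{ABM}, is therefore not automatic.
\end{remark}

\section{Proof of Theorem~\ref{thm:B}: reflection in the core curve}\label{sec:B}

The map $\sigma=x+\na u$ is antiholomorphic and fixes $\Sigma$ pointwise. Near $\Sigma$ it therefore exchanges the two sides, and the holomorphic map $\sigma\circ\sigma$ is the identity. It follows that $\na u\circ\sigma=x-\sigma=-\na u$. Since $D\sigma$ is symmetric, \eqref{eq:Pinf} gives $\na(u\circ\sigma)=-\na P_\infty$. Using also $\omega_k+\omega_{-k}=\omega_\infty$, we obtain near $\Sigma$
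\begin{equation}\label{eq:refl}
\sigma\circ\sigma={\rm id},\qquad u\circ\sigma=2M-P_\infty,\qquad P_k\circ\sigma=2M-P_{-k}\quad(k\in\R).
\end{equation}

\begin{proposition}\label{pro:refl}
Suppose that $q^2<4M$ on $\Gamma_o$, or that $q^2>4M$ on $\Gamma_i$. Then $\sigma(\Om_o\cup\Gamma_o)\subset\Om_i$, the identities~\eqref{eq:refl} hold on $\overline{\Om_o}$, and~\eqref{eq:low} holds.
\end{proposition}

\begin{proof}
Let $U$ be the component of $\{x\in\Om_o:\sigma(x)\in\Om\}$ that contains an outer collar of $\Sigma$. The first two identities in~\eqref{eq:refl} extend to $U$ by analyticity, and the third follows from them as before. By the first, $\sigma(U)$ misses $\Sigma$, so $\sigma(U)\subset\Om_i$.

We claim that $P_\infty<2M$ on $\overline U$. Under the first hypothesis this holds on $\pa\Om_o$, hence on $\overline{\Om_o}$ by subharmonicity. Under the second, $k:=\max_{\Gamma_i}K$ is negative, because $\omega_0(q)=q^2/4$. Theorem~\ref{thm:D} gives $P_k\ge M$ in $\Om_i$, so $P_{-k}\le M$ on $\overline U$. Where $q>0$ this implies $P_0<M$, and so $P_\infty=2P_0-u<2M$. Where $q=0$ we have $P_\infty\le M$. The claim is proved.

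For $x\in\overline U$ we now have $\sigma(x)\in\overline\Om$ and $u(\sigma(x))=2M-P_\infty(x)>0$. Thus $\sigma(x)\in\Om$. It follows that $U$ is closed in $\Om_o$, so $U=\Om_o$. The identities extend to $\overline{\Om_o}$ by continuity, and the first shows that $\sigma(\Gamma_o)$ misses $\Sigma$. Finally, the claim on $\Gamma_o$ is~\eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first show that~\eqref{eq:low} holds when $\Gamma_o$ is convex, by an argument that goes back to Payne (see~\cite{Spe}). Suppose not, and let $x_0$ be a point where $P_0=u+q^2/4$ attains its maximum over $\Gamma_o$. Then $P_0(x_0)\ge M$, and by Corollary~\ref{cor:max} this is the maximum over $\overline{\Om_o}$. Convexity and~\eqref{eq:curv} give $\pa_\nu P_0(x_0)\le0$. By Hopf's lemma $P_0$ is constant near $x_0$, hence everywhere by analyticity. Then~\eqref{eq:curv} says that the closed curve $\Gamma_o$ has zero curvature, which is absurd. The other sufficient condition for~\eqref{eq:low} is part of Proposition~\ref{pro:refl}.

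Now assume~\eqref{eq:low}. Let $x\in\Gamma_o$ and $y=\sigma(x)$. By Proposition~\ref{pro:refl}, $y$ is an interior point of $\Om$, with $\sigma(y)=x$ and $D\sigma(y)D\sigma(x)=I$. So the restriction of $\sigma$ to a neighbourhood of $y$ has an analytic inverse $\tilde\sigma$, defined in a full neighbourhood of $x$. Near $x$, it agrees with $\sigma$ on $\overline\Om$. By~\eqref{eq:refl}, the function $2M-P_\infty\circ\tilde\sigma$ extends $u$ analytically to a neighbourhood of $x$.

As a regular level set of these extensions, $\Gamma_o$ is analytic, and so is the function $q$ on it. If $q$ takes some value infinitely often on $\Gamma_o$, it is constant there, and Theorem~\ref{thm:A} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}: stability}\label{sec:C}

We begin with two elementary facts.

\begin{lemma}\label{le:circle}
Let $\kappa_1\ne0$. Let $\gamma$ be a smooth Jordan curve with unit normal $\nu$ such that $d\nu=(\kappa_1+O(\delta))\,dx$ along $\gamma$, with $\delta$ small. Then there is a point $x_0$ such that
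\[
|x-x_0|=1/|\kappa_1|+\sgn(\kappa_1)\dist(x,\gamma)+O(\delta)
\]
for every $x$ on $\gamma$ or on the side of $\gamma$ into which $\nu$ points.
\end{lemma}

\begin{proof}
The total curvature is $\pm2\pi$. So $\gamma$ has bounded length, and $\nu$ points outwards exactly when $\kappa_1>0$. The arc length derivative of $x-\nu/\kappa_1$ is $O(\delta)$, hence $x=x_0+\nu/\kappa_1+O(\delta)$ on $\gamma$. Thus $\gamma$ winds once around $x_0$, at Hausdorff distance $O(\delta)$ from the circle of radius $1/|\kappa_1|$ centred there.
\end{proof}

\begin{lemma}\label{le:dist}
Let $B\subset\Om$ be a ring bounded by a wall $\Gamma$ and by a Jordan curve $\gamma\subset\{u=t_1\}$. Suppose that $u<t_1$ and $g_1(u)\le q\le g_2(u)$ in $B$, where $g_1,g_2$ are positive and continuous on $[0,t_1)$ with integrable reciprocals. Then
\[
\int_0^{t_1}\frac{dt}{g_2(t)}\le\dist(x,\gamma)\le\int_0^{t_1}\frac{dt}{g_1(t)}\qquad\text{for all }x\in\Gamma .
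\]
\end{lemma}

\begin{proof}
The gradient line of $u$ from $x$ has length at most the right-hand side, and it ends on $\gamma$. The shortest segment from $\gamma$ to $x$ runs in $B$ until it first meets $\Gamma$. Along this part, the function $\int_u^{t_1}dt/g_2$ is $1$-Lipschitz, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $k\ne0$ be defined by $\omega_k(c)=M$. Note that for $p=2$ every $\omega_k$ is a bijection of $[0,\infty)$. All constants below depend only on the quantities allowed in the statement.

(i) Since $q^2$ is subharmonic, $q\le L$ in $\Om$. Choose $k_0\in\R$ with $\omega_{k_0}(L)\le M$. Corollary~\ref{cor:max} gives $P_{k_0}\le M$ in $\Om$, and therefore
\begin{equation}\label{eq:rough}
q^2\le C(M-u)\quad\text{in }\Om .
\end{equation}
Let $m=m(\Gamma)$, and let $\mathcal C$ be the component of $\{u<m\}$ containing $\Gamma$. The flow of $\na u/q^2$ identifies $\mathcal C$ with $\Gamma\times[0,m)$, so $\pa\mathcal C\subset\Gamma\cup\{u=m\}$. We have $|P_k-M|\le C\delta$ on $\Gamma$ by assumption, and on $\{u=m\}$ by~\eqref{eq:rough}. As $q>0$ in $\mathcal C$, the maximum and minimum principles yield
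\begin{equation}\label{eq:close}
|P_k-M|\le C\delta\quad\text{in }\mathcal C .
\end{equation}
Put $g(t)=\omega_k^{-1}(M-t)$. For small $\delta$ we have $m>3M/4$, and~\eqref{eq:close} gives
\begin{equation}\label{eq:slope}
q=g(u)+O(\delta)\ge1/C\quad\text{in }\mathcal C':=\mathcal C\cap\{u\le3M/4\}.
\end{equation}

Consider the Jordan curve $\gamma=\mathcal C\cap\{u=M/2\}$. For $y\in\gamma$, the disc of radius $M/(4L)$ about $y$ lies in $\mathcal C'$, and $u+|x-y|^2/2$ is a bounded harmonic function on it. On the disc of half that radius, equation~\eqref{eq:pde} is therefore uniformly elliptic, with coefficients bounded in $C^2$. The interior gradient estimate applied to $P_k-M$ gives $|\na P_k|\le C\delta$ on $\gamma$. By~\eqref{eq:curv} and~\eqref{eq:slope},
\[
\dv\nu=\kappa_1+O(\delta)\quad\text{on }\gamma,\qquad \kappa_1=\lambda_k\big(g(M/2)\big)\ne0 .
\]
Lemmas~\ref{le:circle} and~\ref{le:dist}, together with~\eqref{eq:slope}, now show that
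\[
|x-x_0|=\frac1{|\kappa_1|}+\sgn(k)\int_0^{M/2}\frac{dt}{g(t)}+O(\delta)\qquad\text{for all }x\in\Gamma .
\]
For the model solution the error term vanishes, so the constant on the right is $r(c)$.

(ii) Here $k<0$. For small $\delta$, the numbers $k_-=\min_{\Gamma_i}K$ and $k_+=\max_{\Gamma_i}K$ are negative and equal to $k+O(\delta)$. Theorem~\ref{thm:D} gives $P_{k_-}\le M\le P_{k_+}$ in $\Om_i$. By Proposition~\ref{pro:refl}, it follows that $P_{-k_+}\le M\le P_{-k_-}$ on $\overline{\Om_o}$. Hence $K=-k+O(\delta)$ on $\Gamma_o$.

Let $N$ be either region, and let $[k',k'']$ be the range of $K$ on its wall. By Theorem~\ref{thm:D}, we have $k'\le\kappa\le k''$ on $\Sigma$, while in $N$ we have $u<M$ and
\[
\omega_{k''}^{-1}(M-u)\le q\le\omega_{k'}^{-1}(M-u).
\]
By Lemma~\ref{le:dist}, the distance of every point of the wall from $\Sigma$ lies between $\Lambda(k')$ and $\Lambda(k'')$, where
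\[
\Lambda(\mu)=\int_0^M\frac{dt}{\omega_\mu^{-1}(t)}=\bigg|\frac1{\lambda_\mu(\omega_\mu^{-1}(M))}-\frac1\mu\bigg|
\]
is the width of the model region with parameter $\mu$. The function $\Lambda$ is smooth for $\mu\ne0$. We conclude by applying Lemma~\ref{le:circle} to both sides of $\Sigma$. The centre is the same for both, since $\nu/\kappa_1$ does not change when $\nu$ is reversed.
\end{proof}

\begin{remark}\label{rem:rate}
Consider $u_R+\ep(x_1^2-x_2^2)$ on its positivity set, rescaled so that $M=1/2$. Then $\delta=O(\ep)$ in (i). Each wall has the form $|x|=r+\ep\alpha\cos2\theta+O(\ep^2)$ with $\alpha\ne0$, so it is not within $o(\ep)$ of any circle. Hence $C\delta$ cannot be replaced by $o(\delta)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:E}: the $p$-Laplacian}\label{sec:E}

We return to $1<p<\infty$ and to the notation of Subsection~\ref{sub:P}. By a \emph{round region} we mean an open disc, an open half-plane or the exterior of a closed disc. We need the following classical refinement of the four-vertex theorem, for which see~\cite{PZ}: each complementary component of a smooth Jordan curve contains a round region whose boundary osculates the curve at some point.

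\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $q=c$ on $\Gamma$, and let $N$ be the component of $\Om\setminus\MAX$ adjacent to $\Gamma$. By assumption $\pa N\subset\Gamma\cup\MAX$. Let $G$ be the component of $\R^2\setminus\Gamma$ containing $\Om$. Define $w=M-u$ in $\overline N$ and $w=0$ in the rest of $G$. Then $w\in C^1(\overline G)$ and $0\le w\le M$, with $w=M$ exactly on $\Gamma$.

If $\omega_\infty(c)>M$, define $k\in\R$ by $\omega_k(c)=M$. Otherwise put $k=\infty$. The set $D=\{w_k<M\}$ is a round region. By~\eqref{eq:profiles}, the slope $c'$ of $w_k$ on $\pa D$ satisfies $c'\ge c$.

\emph{Step 1: a translate of $D$ lies in $G$.} Suppose that $k$ is finite. By Corollary~\ref{cor:max} we have $P_k\le M$ in $N$, with equality on $\Gamma$. So $\pa_\nu P_k\ge0$ on $\Gamma$, and~\eqref{eq:curv} gives $\dv\nu\le\lambda_k(c)$ there. In other words, the curvature of $\pa G$ is nowhere greater than that of $\pa D$, both being taken with respect to the outer normal. An osculating round region contained in $G$ therefore contains a translate of $D$.

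If $k=\infty$, Corollary~\ref{cor:max} applies to every finite parameter, and in the limit $\omega_\infty(|\na w|)\le w$. With $p'=p/(p-1)$, this says that $(p'w)^{1/p'}$ is $1$-Lipschitz along segments in $G$. Hence $G$ contains the disc of radius $(p'M)^{1/p'}$ about any zero of $w$. This disc is a translate of $D$.

\emph{Step 2: comparison.} Translate $D$, together with $w_k$, so that $D\subset G$ and $\pa D$ touches $\Gamma$ at a point $x_0$. On $\pa D$ we have $w\le M=w_k$. On the bounded open set $D\cap\{w>w_k\}$ we have $\Delta_pw=2\ge\Delta_pw_k$. By the weak comparison principle this set is empty, so $w\le w_k$ in $D$. As equality holds at $x_0$, we get $c\ge c'$, and hence $c=c'$.

Near $x_0$ both gradients are close to the same nonzero vector. There $w_k-w$ solves a linear uniformly elliptic equation with smooth coefficients, and Hopf's lemma forces $w=w_k$ in $D$ near $x_0$. The same linearisation is available at every contact point in the connected set $D\cap\{w_k>0\}$. By the strong maximum principle, $w=w_k$ on this set, and so on all of $D$.

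In particular $w=M$ on $\pa D$. Thus $\pa D=\Gamma$, $D=G$ and $N=\{0<w_k<M\}$. We have $k\ne0$ because $\Gamma$ is bounded, and $k\ne\infty$ because $\Om$ is not a disc. So $N$ is a circular annulus, on which $u$ is radial.

\emph{Step 3: two walls.} If $q$ is constant on each wall, the two annuli so obtained are bounded by the walls and by two circles in $\MAX$. These circles enclose discs $B_i\subset B_o$, both containing the hole. The divergence theorem gives
\[
2|B_i\cap\Om|=\int_{\Gamma_i}q^{p-1}=2|B_o\cap\Om| .
\]
Hence $B_i=B_o$, and the proof is complete.
\end{proof}

\section*{Appendix: expansions about the core curve}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Here $p=2$. On one side of the analytic curve $\Sigma$ we use normal coordinates $(\xi,d)$, where $\xi$ is the arc length of $\Sigma$. We put $w=M-u$. The first lemma uses only that $w$ is analytic near $\Sigma$, with $\Delta w=2$ and with $w=|\na w|=0$ on $\Sigma$. The expansion of $w$ is known; see~\cite[Appendix]{ABM}.

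\begin{lemma}\label{le:exp}
The functions $w/d^2$ and $q/d$ are positive and analytic up to $\Sigma$, and
\[
w=d^2-\tfrac13\kappa d^3+O(d^4),\qquad q=2d-\kappa d^2+O(d^3).
\]
Each $P_k$ is analytic up to $\Sigma$, and~\eqref{eq:exp} holds.
\end{lemma}

\begin{proof}
With $J=1+\kappa d$ we have
\[
\Delta=\pa_d^2+\frac\kappa J\,\pa_d+\frac1J\,\pa_\xi\Big(\frac1J\,\pa_\xi\Big).
\]
Inserting $w=\alpha_2(\xi)d^2+\alpha_3(\xi)d^3+\dots$ into $\Delta w=2$ gives $\alpha_2=1$ and $6\alpha_3+2\kappa=0$. The assertions on $q$ follow from $q^2=w_d^2+w_\xi^2/J^2$. Finally, $P_k-M=\omega_k(q)-w$. For real $k$ the function $\omega_k$ is analytic, with $\omega_k(q)=q^2/4+kq^3/12+O(q^5)$, while $\omega_\infty(q)=q^2/2$.
\end{proof}

The second lemma replaces Hopf's lemma at $\Sigma$, where equation~\eqref{eq:pde} is singular.

\begin{lemma}\label{le:hopf}
Let $k\in\R$, and suppose that $P_k-M$ does not change sign in $N$. If $\kappa=k$ at some point of $\Sigma$, then $\kappa\equiv k$.
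\end{lemma}

\begin{proof}
Let the point be $\xi=0$, and put $f=P_k-M$. This function is analytic and divisible by $d^3$. The quotient $q\,\omega_k'(q)/d^2$ is positive and analytic, and $\lambda_k\omega_k'/q$ is bounded. So~\eqref{eq:pde} gives
\[
f_{\xi\xi}+f_{dd}-\frac2d\,f_d=O\big(|\na f|+d\,|\na^2f|\big).
\]
Suppose that $f$ does not vanish identically near the origin, and let $d^3F(\xi,d)$ be the lowest homogeneous term of its Taylor series. Then $F$ does not change sign in $\{d>0\}$. Comparing the terms of lowest order, we find
\[
F_{\xi\xi}+F_{dd}+\frac4d\,F_d=0 .
\]
Thus $F(\xi,|Y|)$ is harmonic on $\R\times(\R^5\setminus\{0\})$. It is continuous, so the axis is removable. Being harmonic on $\R^6$ and of one sign, it is a constant, which is not zero. By~\eqref{eq:exp} this constant is $\frac23(k-\kappa(0))=0$, a contradiction.

Hence $f\equiv0$ near the origin. By~\eqref{eq:exp} we have $\kappa=k$ on an arc, and so on all of $\Sigma$ by analyticity.
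\end{proof}

\end{document}
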